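\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{times}
\title{Semidefinite programming and quantum interactive proofs with unbounded error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\let\leq\leqslant
\let\geq\geqslant
\let\eps\varepsilon
\renewcommand*\P{\ensuremath{\mathrm{P}}}
\newcommand*\EXP{\ensuremath{\mathrm{EXP}}}
\newcommand*\PSPACE{\ensuremath{\mathrm{PSPACE}}}
\newcommand*\EXPSPACE{\ensuremath{\mathrm{EXPSPACE}}}
\newcommand*\CH{\ensuremath{\mathrm{CH}}}
\newcommand*\QIP{\ensuremath{\mathrm{QIP}}}
\newcommand*\UQIP{\ensuremath{\mathrm{UQIP}}}
\newcommand*\SDFP{\ensuremath{\mathrm{SDFP}}}
\newcommand*\poly{\mathrm{poly}}
\newcommand*\acc{\mathrm{acc}}
\newcommand*\FF{\mathbb F}
\newcommand*\reg[1]{\mathsf{#1}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{st}{Statement}
\newtheorem{cor}{Corollary}

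\begin{document}
\maketitle

\begin{abstract}
The power of a quantum interactive proof system depends on the
\emph{gap} between its acceptance probabilities on yes-instances and
on no-instances. A constant gap gives \PSPACE. Ito, Kobayashi and
Watrous showed that a doubly exponentially small gap gives \EXP.
They left open the cases of an arbitrary gap, of an exponentially
small gap, and of two messages.

We approach these cases through an idea of Tarasov and Vyalyi: an
exact semidefinite program can compute with numbers that are too long
to be written down.

First, we prove that an arbitrary gap gives precisely exponential
time with an oracle for exact semidefinite feasibility.

Next, we prove that an exponentially small gap already gives \EXP.
In both results two messages and perfect completeness suffice.

Finally, we show that the gap can be triply exponentially small, and
no smaller.
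\end{abstract}

The error probability of a proof system is usually regarded as a
technical parameter. Repetition turns an inverse polynomial gap
between completeness and soundness into a constant one. For classical
interactive proofs even an arbitrary gap changes nothing. The optimal
acceptance probability is a fraction of polynomial length, and it can
be computed in polynomial space.

Quantum interactive proofs behave differently. Here the optimal
acceptance probability is the value of a semidefinite program of
exponential size, as Kitaev and Watrous observed~\cite{KW}. For a
constant gap a rough approximation to this value is enough, and Jain,
Ji, Upadhyay and Watrous found one in polynomial space~\cite{JJUW}.
So $\QIP=\PSPACE$. But the value is in general irrational, and a rough
approximation says nothing when the gap is small.

The small gap regime was investigated by Ito, Kobayashi and
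Watrous~\cite{IKW}. They proved that a gap of $2^{-2^{\poly}}$ gives
exactly \EXP, with three messages. Their work leaves three questions
open.
\begin{enumerate}
\item What is the power of quantum interactive proofs with no bound on
  the gap? The class contains \EXP\ and, by Canny's
  algorithm~\cite{Canny}, lies in \EXPSPACE.
\item Does a gap of $2^{-\poly}$ give \PSPACE, \EXP, or something in
  between?
\item Do two messages suffice for \EXP, at least with no bound on the
  gap?
\end{enumerate}
The case of one message is understood: an exponentially small gap gives
\PSPACE, by a theorem of Fefferman and Lin~\cite{FL}. We know of no
earlier answer to any of the three questions.

Our starting point is the paper of Tarasov and Vyalyi~\cite{TV} on
the exact semidefinite feasibility problem (\SDFP). They reduced the
comparison of two numbers given by arithmetic circuits to \SDFP. Their
reduction has two parts. A chain of $2\times2$ constraints performs
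repeated squaring, so a short program can hold a number with
exponentially many digits. Such constraints bound a number from one
side only, and the other side is supplied by a dual program in the
sense of Ramana~\cite{Ra}.

We use both parts. Repeated squaring compresses an arbitrary program
into the unit cube, where its solutions can be turned into quantum
states. A program joined with its dual pins down the answer to a
feasibility question as a bit. This bit can be passed on to further
programs. In this way a whole computation with \SDFP\ queries becomes
a single program, which is regular enough for a polynomial time
verifier to test.

We prove that quantum interactive proofs with no bound on the gap
define the class $\EXP^{\SDFP}$, and that a gap of $2^{-\poly}$ gives
\EXP. Two messages and perfect completeness suffice in both cases.
Thus the answer to the second question is \EXP\ and the answer to the
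third is yes. The bound for the gap $2^{-\poly}$ needs one more
ingredient, the layer-by-layer verification of Goldwasser, Kalai and
Rothblum~\cite{GKR}.

The answer to the first question is an exact characterization and not
a separation. We do not decide whether $\EXP^{\SDFP}$ is larger than
\EXP. We show that this is equivalent to a question about \SDFP\ in
which quantum computation plays no part.

Section~\ref{defs} contains the definitions, the statements of the
results, and two normal forms for semidefinite programs.
Section~\ref{red} turns a program in normal form into a two-message
proof system. The three main theorems are proved in
Sections~\ref{t1}, \ref{t2} and~\ref{t3}. Section~\ref{open} lists
some remaining questions.

\section{Proof systems with a small gap}\label{defs}

We use the standard model of quantum interactive proofs~\cite{KW,VW}.
A \emph{verifier} is a sequence of unitary circuits $V_0,\dots,V_k$
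generated in polynomial time from the input~$w$. The circuits act on a
private register $\reg W$ and a message register $\reg Y$, which start
in the zero state. Between two circuits the prover applies any
operation to $\reg Y$ and to its own memory. At the end the verifier
measures one qubit. The case $k=1$ is a \emph{two-message} system.

Exact probabilities matter here, so we fix the gates: NOT, CNOT,
Toffoli, Hadamard and $\mathrm{diag}(1,\sqrt{-1})$. Our protocols do
not use the last one. Let $\omega(w)$ be the largest acceptance
probability that a prover can achieve. Below, ``exponential'' means at
most $2^{\poly(|w|)}$.

\medskip

{\boldmath\textbf{Class $\QIP(j,1,s)$.}} It consists of the languages
$L$ having a verifier with at most $j$ messages such that
$\omega(w)=1$ for $w\in L$ and $\omega(w)\leq s$ for $w\notin L$. In
$\QIP(j,1,{<}1)$ the last condition is just $\omega(w)<1$.

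{\boldmath\textbf{Class $\UQIP$.}} It consists of the languages
$\{w:\omega(w)\geq\theta(w)\}$ and $\{w:\omega(w)>\theta(w)\}$. Here
the verifier is arbitrary and $\theta(w)$ is a rational number
computable in polynomial time.

{\boldmath\textbf{Problem $\SDFP$.}} Given rational symmetric matrices
$Q_0,\dots,Q_m$, decide whether
\[
  Q(x)=Q_0+\sum_{k=1}^m x_kQ_k\succeq0
\]
for some real vector~$x$.

\medskip

Several matrix constraints are combined into one by placing them along
the diagonal. A linear inequality is a block of order one, and an
equation is a pair of inequalities. In the class $\EXP^{\SDFP}$ the
queries may have exponential length.

We need three known facts.

\begin{st}[{see \cite[Chapter 4]{VW}}]\label{sdp}
Let $\Pi$ be the accepting projector and $\rho_0=|0\rangle\langle0|$.
Then $\omega(w)$ is the maximum of $\tr(\Pi V_k\rho_kV_k^*)$ over
Hermitian matrices $\rho_1,\dots,\rho_k\succeq0$ such that
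\begin{equation}\label{kw}
  \tr_{\reg Y}\rho_{j+1}=\tr_{\reg Y}(V_j\rho_jV_j^*),\qquad 0\leq j<k.
\end{equation}
\end{st}

\begin{st}[Porkolab and Khachiyan~\cite{PK}]\label{radius}
There is a polynomial $r$ such that every feasible instance of \SDFP\
of binary length $b$ has a solution with
$\max_k|x_k|\leq2^{2^{r(b)}}$.
\end{st}

\begin{st}[Ramana~\cite{Ra}]\label{dual}
From an instance of \SDFP\ one can construct in polynomial time
another instance that is feasible iff the first one is infeasible.
\end{st}

\subsection{The complexity of the small gap classes}

Our first result describes the case of an arbitrary gap.

\begin{thm}\label{unbounded}
  $\UQIP=\QIP(2,1,{<}1)=\EXP^{\SDFP}$.
\end{thm}

So every system with unbounded error can be replaced by one with two
messages and perfect completeness. The theorem has several other
consequences.

\begin{cor}\label{cons}
\begin{enumerate}
\item \UQIP\ is closed under complement.
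\item \UQIP\ contains every language decided in exponential time by a
  machine that performs exact arithmetic operations and comparisons on
  rational numbers at unit cost.
\item $\UQIP\subseteq\EXP^{\CH}$, where \CH\ is the counting hierarchy.
\item $\UQIP=\EXP$ iff every unary language in $\P^{\SDFP}$ is
  decidable in quasipolynomial time.
\end{enumerate}
\end{cor}

\begin{proof}
The first item is immediate. For the second, store each number as the
arithmetic circuit that produced it, as in~\cite{ABKM}. By~\cite{TV},
a comparison is then one \SDFP\ query. The third item follows from
Meiburg's theorem that the existential theory of the reals, and hence
\SDFP, lies in \CH~\cite{Mei}.

The fourth item is a padding argument. If $U\in\P^{\SDFP}$ is unary,
then the set of binary integers $\nu$ with $1^\nu\in U$ lies in
$\EXP^{\SDFP}$. If this set is in \EXP, then $U$ is decidable in
quasipolynomial time. Conversely, let $L$ be decided with the oracle in
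time $2^{p(|w|)}$. Let $\nu(w)$ be the integer with binary expansion
$1w01^{p(|w|)}$. The language $\{1^{\nu(w)}:w\in L\}$ is in
$\P^{\SDFP}$, and a quasipolynomial algorithm for it puts $L$ in \EXP.
\end{proof}

The second result concerns an exponentially small gap.

\begin{thm}\label{precise}
  $\QIP(2,1,1-2^{-\poly})=\QIP(\poly,1,1-2^{-\poly})=\EXP$.
\end{thm}

Together with the upper bound of~\cite{IKW}, this shows that all gaps
from $2^{-\poly}$ down to $2^{-2^{\poly}}$ give the same class. The
third result says how far below this range the gap can go.

\begin{thm}\label{gap}
For every verifier there is a polynomial $p$ such that $\omega(w)<1$
implies $1-\omega(w)\geq2^{-2^{2^{p(|w|)}}}$. There is a two-message
verifier such that
\[
  0<1-\omega(w)\leq2\cdot2^{-2^{2^{|w|}}}\quad\text{for all }w.
\]
\end{thm}

\subsection{Equivalent forms of programs}\label{forms}

A \emph{unit program} is a list of symmetric integer matrices
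$Q_0,\dots,Q_m$. It is \emph{feasible} if $Q(x)\succeq0$ for some
$x\in[-1,1]^m$. It is \emph{ternary} if all the entries are $0$, $1$
or~$-1$.

\begin{lemma}\label{unit}
\SDFP\ is polynomially many-one reducible to the feasibility of
ternary unit programs.
\end{lemma}

\begin{proof}
Clear the denominators, and take $r=r(b)$ from
Statement~\ref{radius}. Consider the unit program in the variables
$t_0,\dots,t_r,y_1,\dots,y_m$ with the constraints
\begin{equation}\label{chain}
  2t_0=1,\qquad
  \begin{pmatrix}t_{i+1}&t_i\\ t_i&1\end{pmatrix}\succeq0
  \quad(0\leq i<r)
\end{equation}
and $t_rQ_0+\sum_ky_kQ_k\succeq0$. The chain~\eqref{chain} says that
$t_{i+1}\geq t_i^2$, so $t_r\geq2^{-2^r}>0$. Thus a solution gives
$Q(y/t_r)\succeq0$. Conversely, let $x$ be a solution of the original
instance as in Statement~\ref{radius}. Then $t_i=2^{-2^i}$ and $y=t_rx$
solve the new program inside the cube.

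It remains to make a unit program $Q(x)$ ternary. Suppose that its
entries are less than $2^l$ in absolute value. Add a variable $x_0$
with the equation $x_0=1$ and use it in place of the constant~$1$. For
all $k\geq0$ and $1\leq e\leq l$ add variables $x_{k,e}$, $x'_{k,e}$
and the equations
\[
  x_{k,e}=x'_{k,e},\qquad x_{k,e}+x'_{k,e}=x_{k,e-1},
\]
where $x_{k,0}=x_k$. They force $x_{k,e}=2^{-e}x_k$. By binary
expansion, each entry of $2^{-l}Q(x)$ is a combination of the
variables $x_{k,e}$ with coefficients $0,\pm1$.
\end{proof}

The chain~\eqref{chain} is the squaring constraint of~\cite{TV}. Its
use for making a general program bounded also appears in~\cite{BCN}.

A \emph{homogeneous system} is a list of symmetric integer matrices
$A_1,\dots,A_M$ of order $N$ with entries in $[-K,K]$. We require $M$,
$N$ and $K$ to be powers of two. Its \emph{discrepancy} is
\[
  \delta=\min\Bigl\{\sum_{i=1}^M|\tr(A_iX)|:\
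  X\text{ is real symmetric},\ X\succeq0,\ \tr X=1\Bigr\}.
\]
The minimum is attained by compactness.

A family of unit programs or homogeneous systems indexed by words $w$
is \emph{succinct} if its size parameters are exponential and both
these parameters and any specified entry can be computed in time
$\poly(|w|)$. We name variables, rows and equations by binary strings
of a fixed polynomial length. Strings that name nothing correspond to
zero matrices or zero rows.

\begin{lemma}\label{hom}
For every succinct family of unit programs there is a succinct family
of homogeneous systems such that $\delta=0$ iff the program is
feasible.
\end{lemma}

\begin{proof}
Let the program have $m$ variables and order~$n$. In the unknown
matrix $X$ reserve a diagonal entry $t$, diagonal entries $p_k,q_k$
for $1\leq k\leq m$, and a principal block $Y$ of order~$n$. The
equations are
\begin{align*}
  p_k+q_k&=2t&&(1\leq k\leq m),\\
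  Y[i,j]+Y[j,i]&=2tQ_0[i,j]+\sum_k(p_k-q_k)Q_k[i,j]&&(1\leq i\leq j\leq n).
\end{align*}
One more equation says that the unused diagonal entries of $X$ sum to
zero. This system is succinct.

Let $X\succeq0$ be a solution of trace one. If $t=0$, then
$p_k=q_k=0$ and $Y=0$, which contradicts $\tr X=1$. So $t>0$. The
numbers $x_k=(p_k-q_k)/(2t)$ lie in $[-1,1]$, and $Q(x)=Y/t\succeq0$.

Conversely, given a solution $x$ of the program, put $t=1$,
$p_k=1+x_k$, $q_k=1-x_k$ and $Y=Q(x)$. Set the other entries of $X$ to
zero and divide by the trace.
\end{proof}

\section{Reduction of homogeneous systems to two-message proofs}\label{red}

\begin{thm}\label{protocol}
For every succinct family of homogeneous systems there is a
two-message verifier such that
\[
  \tau^2\leq1-\omega(w)\leq2\tau,\qquad\text{where }
  \tau=\frac{\delta}{2KNM}.
\]
In particular, $\omega(w)=1$ iff $\delta=0$.
\end{thm}

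We build a measurement whose outcome is uniformly distributed exactly
when the measured state solves the system. The verifier then tests
whether the uniform distribution is a possible output of this
measurement. The test is the known protocol for the Close Image
problem, see Hayden, Milner and Wilde~\cite{HMW}.

\begin{proof}
Index the rows of $A_i$ by strings of length $\log_2N$. For such a
string $d$ and an integer $0\leq h<2K$, put
\[
  O_{i,d,h}=\sum_j\eps_j\,|j\oplus d\rangle\langle j|,\qquad
  \eps_j=\begin{cases}
    +1&\text{if }h<K+A_i[j,j\oplus d],\\
    -1&\text{otherwise.}
  \end{cases}
\]
This is a signed permutation matrix. It is symmetric because $A_i$ is.
The average of $\eps_j$ over $h$ is $A_i[j,j\oplus d]/K$. Hence the
average of $O_{i,d,h}$ over $d$ and $h$ is $A_i/(KN)$.

The following circuit acts on a register $\reg X$ of $\log_2N$ qubits
and on an ancilla register $\reg Z$.

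\medskip

{\boldmath\textbf{The circuit $U$.}}
\begin{description}
\item[Input:] a state $\rho$ in $\reg X$ and zeros in $\reg Z$.
\item[Step 1.] Prepare in $\reg Z$ the uniform superposition of all
  triples $(i,d,h)$.
\item[Step 2.] Apply a Hadamard gate to a fresh qubit $b$. Apply
  $O_{i,d,h}$ to $\reg X$, controlled by~$b$. Apply a Hadamard gate to
  $b$ again.
\item[Step 3.] Copy $(i,b)$ by CNOT gates into a fresh part $\reg C$
  of~$\reg Z$.
\end{description}

The circuit is exact and has polynomial size. Indeed, the sign
$\eps_j$ is computed reversibly in polynomial time. It is applied with
the gate $\mathrm{diag}(1,-1)$, which is NOT conjugated by Hadamard,
and then uncomputed. Let $\reg E$ consist of all qubits of $\reg X$
and $\reg Z$ outside~$\reg C$.

\medskip

\textbf{Claim 1.} After $U$, the reduced state of $\reg C$ is diagonal,
with the probabilities
\[
  p_\rho(i,b)=\frac1{2M}\Bigl(1+(-1)^b\,\frac{\tr(A_i\rho)}{KN}\Bigr).
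\]

The state is diagonal because a copy of $(i,b)$ remains in $\reg E$.
For fixed $i,d,h$, Step~2 yields $b$ with probability
$(1+(-1)^b\tr(O_{i,d,h}\rho))/2$. Averaging over $d$ and $h$ gives
the claim.

\medskip

\textbf{The verifier.}
\begin{description}
\item[Step 1.] Prepare a maximally entangled state of $\reg C$ and a
  register $\reg C'$ of the same size. Send $\reg C'$ to the prover.
\item[Step 2.] Receive a register $\reg E$ from the prover.
\item[Step 3.] Apply $U^{-1}$ to $(\reg C,\reg E)$. Accept iff all
  qubits of $\reg Z$ are zero.
\end{description}

Let $u$ be the uniform distribution on the pairs $(i,b)$, and let
$F(p,u)=\sum_{i,b}\sqrt{p(i,b)u(i,b)}$ be the fidelity.

\medskip

\textbf{Claim 2.} $\omega(w)=\max_\rho F(p_\rho,u)^2$.

Let $\reg P$ be the prover's memory. We may take it large and assume
that the prover acts isometrically. After Step~2 the state $\psi$ of
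$(\reg C,\reg E,\reg P)$ is a purification of the maximally mixed
state of $\reg C$. The prover can produce any such purification. The
acceptance probability is the squared length of the projection of
$\psi$ onto the vectors $U(\varphi\otimes|0\rangle)$, where $\varphi$
is a vector of $(\reg X,\reg P)$. So it equals
\[
  \max_{\|\varphi\|=1}
  \bigl|\langle\psi,\,U(\varphi\otimes|0\rangle)\rangle\bigr|^2 .
\]
By Claim~1, the vector $U(\varphi\otimes|0\rangle)$ purifies $p_\rho$,
where $\rho$ is the reduced state of $\varphi$ on $\reg X$. By
Uhlmann's theorem~\cite{Wat}, the maximum over $\psi$ for a fixed
$\varphi$ is $F(p_\rho,u)^2$. Every $\rho$ comes from some $\varphi$,
and the claim follows.

\medskip

The total variation distance between $p_\rho$ and $u$ is
\[
  \Delta(\rho)=\frac1{2KNM}\sum_i|\tr(A_i\rho)|.
\]
Replacing $\rho$ by its real part keeps it positive semidefinite and
does not change these traces. Therefore $\min_\rho\Delta(\rho)=\tau$.
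The Fuchs--van de Graaf inequalities~\cite{Wat} state that
\[
  1-\Delta(\rho)\leq F(p_\rho,u)\leq\sqrt{1-\Delta(\rho)^2}.
\]
By Claim~2 we get $(1-\tau)^2\leq\omega(w)\leq1-\tau^2$.
\end{proof}

\section{The proof of Theorem~\ref{unbounded}}\label{t1}

The inclusion $\QIP(2,1,{<}1)\subseteq\UQIP$ holds with $\theta=1$.

Next we show that $\UQIP\subseteq\EXP^{\SDFP}$. Each circuit $V_j$ is
a matrix of Gaussian integers times a power of $1/\sqrt2$. So the
program in Statement~\ref{sdp} has rational real and imaginary
coefficients, and it can be written down in exponential time. The
condition $R+\sqrt{-1}\,S\succeq0$ on a Hermitian matrix is equivalent
to the real condition
$\left(\begin{smallmatrix}R&-S\\S&R\end{smallmatrix}\right)\succeq0$.
Thus $\omega(w)\geq\theta(w)$ is one \SDFP\ query. For
$\omega(w)>\theta(w)$, require the objective to be at least
$\theta(w)+t$ and add the constraint
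\begin{equation}\label{positive}
  \begin{pmatrix}s&1\\1&t\end{pmatrix}\succeq0.
\end{equation}
It can be satisfied by some $s$ iff $t>0$.

The remaining inclusion is $\EXP^{\SDFP}\subseteq\QIP(2,1,{<}1)$. By
Lemma~\ref{hom} and Theorem~\ref{protocol}, it follows from the next
lemma.

\begin{lemma}\label{oracle}
For every $L\in\EXP^{\SDFP}$ there is a succinct family of unit
programs such that the program for $w$ is feasible iff $w\in L$.
\end{lemma}

The verifier has no time to compute the queries. So their coefficients
will be variables of the program, whose values are forced by the
earlier constraints.

\begin{proof}
We first put the oracle machine in a normal form. Before asking a
query, it applies Lemma~\ref{unit} both to the query and to the
instance given by Statement~\ref{dual}. This produces two ternary unit
programs $Q$ and $Q'$. Exactly one of them is feasible, and the answer
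to the query is `yes' iff it is~$Q$.

The machine pads both programs with zeros to order $n$ and to $n$
variables, where $n$ is an exponential bound depending only on $|w|$.
It writes them on the query tape as a table. Each entry $Q_k[i,j]$,
$0\leq k\leq n$, $i\leq j$, is stored at a fixed place as a pair of
bits:
\[
  Q_k[i,j]=\beta^+_{kij}-\beta^-_{kij}.
\]
The program $Q'$ is stored in the same way. The running time remains
exponential.

Now apply the usual tableau construction to this machine. It gives a
Boolean circuit of exponential size with constant gates, NAND gates,
and one \emph{query gate} per time step. A query gate reads the bits
of the table and a bit $e$, which tells whether the machine is in the
query state. It outputs $1$ iff $e=1$ and $Q$ is feasible. The tableau
is regular. The type of a given gate and the name of any specified
input of it are computable in time $\poly(|w|)$.

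The unit program has a variable for each gate, restricted to $[0,1]$.
We denote it by the same letter as the gate. For a constant gate we
fix its value. For a NAND gate $v$ with inputs $a,b$ we require
\begin{equation}\label{nand}
  v\geq1-a,\qquad v\geq1-b,\qquad v\leq2-a-b.
\end{equation}

For a query gate $\lambda$ we introduce variables $y_0,\dots,y_n$ and
$z^\pm_{kij}$, and require
\begin{gather}
  y_0=\lambda,\qquad -\lambda\leq y_k\leq\lambda\quad(1\leq k\leq n),
  \label{scale}\\
  |z^\pm_{kij}|\leq\beta^\pm_{kij},\qquad
  |y_k-z^\pm_{kij}|\leq1-\beta^\pm_{kij},\label{product}\\
  Z\succeq0,\quad\text{where }
  Z[i,j]=Z[j,i]=\sum_{k=0}^n(z^+_{kij}-z^-_{kij})\quad(i\leq j).
  \label{pencil}
\end{gather}
Each condition in~\eqref{product} stands for two linear inequalities.
We also introduce a variable $\lambda'\in[0,1]$ and a second copy of
\eqref{scale}--\eqref{pencil}, with fresh auxiliary variables, for
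$\lambda'$ and the table of~$Q'$. The two copies are tied by the
equation
\begin{equation}\label{tie}
  \lambda+\lambda'=e.
\end{equation}
(The constraints~\eqref{product} are McCormick's
inequalities~\cite{McC}, and the scaling in~\eqref{scale}
and~\eqref{tie} is that of disjunctive programming~\cite{Balas}.)

\medskip

\textbf{Claim.} Suppose that the inputs of a gate have the values that
they take in the computation on~$w$. Then the constraints of this gate
have a solution in the unit cube, and in every solution the gate
variable has its correct Boolean value.

For constant gates and for~\eqref{nand} this is clear. Consider a
query gate. The table entries are bits and $|y_k|\leq1$,
so~\eqref{product} is equivalent to $z^\pm_{kij}=\beta^\pm_{kij}y_k$.
Hence
\[
  Z=\lambda Q_0+\sum_{k=1}^ny_kQ_k .
\]
For $\lambda=0$ the constraints \eqref{scale}--\eqref{pencil} are
satisfied by zeros. For $0<\lambda\leq1$, division by $\lambda$ shows
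that they have a solution iff the unit program $Q$ is feasible. The
same holds for $\lambda'$ and~$Q'$.

If $e=0$, then~\eqref{tie} gives $\lambda=\lambda'=0$, whatever the
table contains. If $e=1$, then exactly one of the two programs is
feasible. The multiplier of the infeasible program must be~$0$.
By~\eqref{tie} the other multiplier is~$1$, and these values can be
extended to a solution. This proves the claim.

\medskip

Different gates have different auxiliary variables. So, by induction
along the circuit, all the constraints together are feasible, and they
force every gate variable to its correct value. Add the equation that
sets the output gate to~$1$. The resulting program is feasible iff
$w\in L$.

A row of this program is named by a gate, the kind of constraint, and
a few indices. The coefficient of a named variable in a named entry is
found by parsing these names and looking up at most two inputs of the
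gate. Thus the family is succinct.
\end{proof}

\textbf{Note.} For a polynomial time oracle machine the same
construction gives a program of polynomial size. So every language in
$\P^{\SDFP}$ is many-one reducible to \SDFP.

\section{The proof of Theorem~\ref{precise}}\label{t2}

The inclusion $\QIP(\poly,1,1-2^{-\poly})\subseteq\EXP$ is
known~\cite{IKW}. By Theorem~\ref{protocol}, it is enough to prove the
following.

\begin{lemma}\label{robust}
For every $L\in\EXP$ there is a succinct family of homogeneous systems
such that $\delta=0$ for $w\in L$ and $\delta\geq2^{-\poly(|w|)}$ for
$w\notin L$.
\end{lemma}

The constraints~\eqref{nand} do not give this. A gate can add up the
errors of its two inputs, so a doubly exponentially small violation
can change the output. To avoid this growth, we encode each row of the
tableau by a polynomial and merge several claims about it into one.
This is the method of Goldwasser, Kalai and Rothblum~\cite{GKR}, which
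we combine with Shen's linearization~\cite{Shen}. Related hardness
results for approximate linear programming come from no-signaling
proofs~\cite{KRRo,KRRe}. We give the whole argument, since we need it
in succinct form.

\begin{proof}
Let a one-tape machine decide $L$ within $T=2^\ell$ steps on a cyclic
tape of $2^\ell$ cells, where $\ell=\poly(|w|)$. The content of a cell
includes the state of the machine if the head is there. We may assume
that the final configuration repeats forever, and that its cell $0$
holds a special symbol $\acc$ iff $w\in L$.

Let $\FF$ be a field with $2^\kappa$ elements, where
$\kappa=\poly(|w|)$ is chosen below. It can be constructed in
polynomial time~\cite{Shoup}. Identify the possible contents of a cell
with elements of $\FF$, the blank being~$0$. By interpolation, the
next content of a cell is a polynomial $g$ in the contents of three
adjacent cells. The degree of $g$ is at most a constant $c\geq1$
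depending only on the machine.

\medskip

\textbf{The polynomials.} Cells are numbered by the points of
$\{0,1\}^\ell$, least significant bit first. For $u\in\FF^\ell$ put
\[
  u^+_i=u_i+\prod_{j<i}u_j,\qquad u^-_i=u_i+\prod_{j<i}(1+u_j).
\]
On Boolean points these maps add and subtract $1$ modulo $2^\ell$.

We define polynomials $P_0,\dots,P_D$ on $\FF^\ell$, where
$D=(\ell+1)T$. Let $P_0$ be the multilinear extension of the initial
row. It can be evaluated in polynomial time, since the row has at most
$|w|+1$ nonzero cells. If $s\equiv1\pmod{\ell+1}$, put
\[
  P_s(u)=g\bigl(P_{s-1}(u^-),P_{s-1}(u),P_{s-1}(u^+)\bigr).
\]
If $s\equiv1+i\pmod{\ell+1}$ with $1\leq i\leq\ell$, put
\[
  P_s(u)=(1-u_i)\,P_{s-1}(u|_{u_i=0})+u_i\,P_{s-1}(u|_{u_i=1}).
\]
A step of the first kind produces the next row on Boolean points. The
following $\ell$ steps keep these values and make the polynomial
multilinear. So $P_{(\ell+1)j}$ is the multilinear extension of
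row~$j$, and
\[
  w\in L\iff P_D(0)=\acc.
\]
All $P_s$ have total degree at most $d=c\ell^2+\ell$. The numbers $d$
and $D$ do not depend on $\kappa$, so we can choose $\kappa$ with
$|\FF|\geq4dD$ and with room for all the symbols.

Both rules have the form
\[
  P_s(u)=G_s\bigl(u;\,P_{s-1}(u^1),P_{s-1}(u^2),P_{s-1}(u^3)\bigr),
\]
where $G_s$ and the points $u^1,u^2,u^3$ are computable in polynomial
time from $s$ and $u$. (In the second rule one point is repeated.) Fix
distinct $\xi_1,\xi_2,\xi_3\in\FF$. Let
$\gamma_{s,u}\colon\FF\to\FF^\ell$ be the curve of degree at most $2$
with $\gamma_{s,u}(\xi_j)=u^j$.

\medskip

\textbf{Positions and moves.} A \emph{position of level $s$} is a
tuple $\sigma=(s,u,a,\xi)$ with $u\in\FF^\ell$ and $a,\xi\in\FF$. It
is \emph{true} if $P_s(u)=a$, and \emph{false} otherwise. The
coordinate $\xi$ only makes successors easy to recognize. The
\emph{initial} position is $\sigma_0=(D,0,\acc,0)$.

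For $s\geq1$, a \emph{move from $\sigma$} is a pair
$\mu=(\sigma,\pi)$, where $\pi$ is a univariate polynomial of degree at
most $2d$ such that
\[
  G_s\bigl(u;\,\pi(\xi_1),\pi(\xi_2),\pi(\xi_3)\bigr)=a.
\]
Its \emph{successors} are the $|\FF|$ distinct positions
\[
  \bigl(s-1,\ \gamma_{s,u}(\eta),\ \pi(\eta),\ \eta\bigr),\qquad\eta\in\FF.
\]
A true position of level $0$ has one move, with no successors. A false
position of level $0$ has no moves. Positions and moves have names of
polynomial length. Moves and their successors are recognized in
polynomial time.

Let $s\geq1$. From a true position the move
$\pi=P_{s-1}\circ\gamma_{s,u}$ has only true successors. Every move
from a false position has $\pi\ne P_{s-1}\circ\gamma_{s,u}$, so at
most $2d$ of its successors are true.

\medskip

\textbf{The system.} It involves only the diagonal of $X$. There is an
entry $t$ and an entry $f_\mu$ for each move~$\mu$. For a position
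$\sigma$ put
\[
  e_\sigma=\sum_{\mu\text{ from }\sigma}f_\mu
  \;-\;\frac1{|\FF|}\sum_{\mu\text{ with successor }\sigma}f_\mu
  \;-\;t\cdot[\sigma=\sigma_0].
\]
The equations are $|\FF|\,e_\sigma=0$ for all $\sigma$, together with
$z=0$, where $z$ is the sum of the unused diagonal entries. This system
is succinct, with $K=|\FF|$.

\medskip

\textbf{Claim 1.} If $w\in L$, then $\delta=0$.

The position $\sigma_0$ is true. Start there. At each positive level
make the move $P_{s-1}\circ\gamma_{s,u}$ and pass to a uniformly random
successor. At level $0$ make the only move. Let $f_\mu$ be the
probability that $\mu$ is made, and let $t=1$. Then all $e_\sigma$
vanish. Put these numbers on the diagonal of an otherwise zero matrix
and divide by the trace.

\medskip

\textbf{Claim 2.} If $w\notin L$, then $\delta\geq1/(3D+5)$.

Take any $X\succeq0$ of trace one. Its diagonal entries are
nonnegative. Let $E_s$ be the sum of $|e_\sigma|$ over level $s$, and
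let $E=\sum_sE_s$. Let $S_s$ be the sum of $f_\mu$ over all moves from
level $s$. Let $B_s$ be the same sum restricted to moves from false
positions.

Summing $e_\sigma$ over a whole level gives $S_D\leq t+E_D$ and
$S_{s-1}\leq S_s+E_{s-1}$. Hence $S_s\leq t+E$ for every~$s$.

Now sum $e_\sigma$ over the false positions of a level. Since
$\sigma_0$ is false, we get
\[
  B_D\geq t-E_D,\qquad
  B_{s-1}\geq\Bigl(1-\frac{2d}{|\FF|}\Bigr)B_s-E_{s-1}.
\]
But $B_0=0$. Therefore
\[
  E\geq\Bigl(1-\frac{2d}{|\FF|}\Bigr)^Dt
   \geq\Bigl(1-\frac{2dD}{|\FF|}\Bigr)t\geq\frac t2 .
\]
It follows that
\[
  1=\tr X=t+\sum_{s=0}^DS_s+z\leq2E+3(D+1)E+z\leq(3D+5)(E+z).
\]
The total violation of the equations is $|\FF|E+z\geq E+z$. This
proves Claim~2. Since $D$ is exponential, the lemma follows.
\end{proof}

\section{The proof of Theorem~\ref{gap}}\label{t3}

By Statement~\ref{sdp}, the number $1-\omega(w)$ is the minimum of a
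linear function subject to~\eqref{kw} and $\rho_j\succeq0$. The
feasible set is nonempty, and the equations fix the trace of every
$\rho_j$. So the dual program is strictly feasible, and its supremum
is also $1-\omega(w)$.

Suppose that $\omega(w)<1$. Take the dual constraints, require the
dual objective to be at least $t$, and add~\eqref{positive}. This is a
feasible instance of \SDFP\ of exponential length. By
Statement~\ref{radius} it has a solution with
$s\leq2^{2^{2^{p(|w|)}}}$ for a polynomial $p$ depending only on the
verifier. Weak duality gives $1-\omega(w)\geq t\geq1/s$, which is the
first assertion.

For the second assertion, take the chain~\eqref{chain} with
$r=2^{|w|}$ and add the inequality $-t_r\geq0$. These unit programs
form a succinct family, and all of them are infeasible. Apply
Lemma~\ref{hom} and Theorem~\ref{protocol}. The resulting verifier has
$\omega(w)<1$ for all~$w$.

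At the point $t_i=2^{-2^i}$ only the last inequality fails. Form the
matrix $X$ from this point as in the proof of Lemma~\ref{hom}, but
replace the diagonal entry $-t_r$ of $Y$ by zero. Then $X\succeq0$, and
its trace before normalization is at least~$1$. Just one equation is
violated, by $2t_r$. Hence $\delta\leq2t_r$, and
\[
  1-\omega(w)\leq2\tau\leq\delta\leq2\cdot2^{-2^{2^{|w|}}}.
\]

\section{Open questions}\label{open}

It remains unknown whether \UQIP\ is larger than \EXP. By
Corollary~\ref{cons}, a separation would imply $\SDFP\notin\P$. A
collapse would give quasipolynomial algorithms for all unary languages
that reduce to \SDFP, including those that reduce to the comparison of
arithmetic circuits. Either outcome would be news about exact
semidefinite programming itself.

Our reduction to two messages loses an exponential factor in the gap.
It therefore says nothing about two-message systems with bounded
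error. Gaps between inverse polynomial and inverse exponential also
deserve study. For instance, does the gap $|w|^{-\log|w|}$ give more
than \PSPACE?

Finally, the proof of Theorem~\ref{unbounded} shows that \UQIP\
contains exponential time with exact rational arithmetic. Are the two
classes equal? This would follow if \SDFP\ were reducible to the
comparison of arithmetic circuits, reversing the reduction
of~\cite{TV}.

\end{document}
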